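\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BONE}{\mathbf 1}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the homotopy type of $\Hom(\Gamma,\Aut(X,\mu))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable group, and give the space of its probability measure preserving actions the uniform topology. We prove that this space is contractible and locally contractible when $\Gamma$ is amenable. We also prove that it is disconnected for many groups with the Haagerup property, including $F_2\times\BZ$ and the fundamental groups of closed hyperbolic manifolds of dimension at least $3$.
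\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\mu)$ be the unit interval with Lebesgue measure and let $G=\Aut(X,\mu)$ be its group of measure preserving transformations. The formula
$$d(S,T)=\mu\{x: Sx\ne Tx\}$$
defines a complete bi-invariant metric on $G$. If $\Gamma$ is a countable group, then $\Hom(\Gamma,G)$ is the set of measure preserving actions of $\Gamma$ on $X$. The topology that it inherits from $G^\Gamma$ is called the \emph{uniform topology}. Our main result determines the homotopy type of this space for amenable groups:

\begin{thm}\label{main}
Let $\Gamma$ be a countable amenable group. Then $\Hom(\Gamma,G)$ is contractible and locally contractible. So is every non-empty set of free actions which is invariant under conjugation.
\end{thm}

For $\Gamma=\BZ$ the first assertion concerns $G$ itself, whose contractibility is due to Keane \cite{Keane}. The connectedness problem for general groups was taken up by Kechris \cite[\S\S14--15]{Kechris}. He showed that the space of actions is always path-connected in the coarser weak topology. In the uniform topology he described path components for groups with property (T), building on work of Hjorth \cite{Hjorth}. For amenable groups, the Rokhlin lemma of Ornstein and Weiss \cite{OW} implies that the conjugates of any free action are dense among the free actions; see \cite{FW}, and \cite{Elek} for actions which are not free. This makes the space of free actions connected, but it provides no paths. As far as we know, path-connectedness was open already for $\BZ^2$, that is, for the space of commuting pairs in $G$.

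Let us describe the proof. Write $\BONE$ for the trivial action. An action of the form $a\times\BONE$ on $X\times X$ is easy to deform, because it can be changed on the invariant sets $X\times[0,s)$. We therefore consider the conjugation map
$$(T,a)\mapsto T^{-1}(a\times\BONE)T,$$
where $T:X\to X\times X$ is an isomorphism of measure spaces. Conjugation maps from a space of model homomorphisms are used in \cite{Baird,GPS} to study commuting tuples in compact Lie groups. Ours is not surjective, since it misses every ergodic action. We show instead that the identity of $\Hom(\Gamma,G)$ factors through it up to an arbitrarily small homotopy. To do so we construct Rokhlin towers which depend continuously on the action.

One may ask whether property (T) is the only obstruction to connectedness, or whether amenability can be weakened to the Haagerup property. Both questions have a negative answer:

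\begin{thm}\label{rigid}
Suppose that the group $\Gamma$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] It is generated by two commuting finitely generated subgroups, of which one is non-amenable and the other is infinite.
\item[(b)] It is a non-elementary hyperbolic group, and $\partial\Gamma\setminus\Lambda$ is connected for every set $\Lambda$ of at most two points.
\end{itemize}
Let $a$ be the Bernoulli action of $\Gamma$ on $[0,1]^\Gamma\cong X$. Then the conjugacy class of $a$ is open and closed in $\Hom(\Gamma,G)$. It is path-connected and aspherical, and its fundamental group is isomorphic to the centralizer of $a$ in $G$.
\end{thm}

Case (a) follows from a spectral gap argument of Gaboriau and Tucker-Drob \cite{GT}. Case (b) takes more work. There we minimize the set on which two nearby actions fail to be intertwined. The hypothesis on $\partial\Gamma$ forces a minimal set to be non-amenable along the orbits, and this is impossible for a set of small positive measure in a Bernoulli action.

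The two theorems together give:

\begin{cor}\label{cor}
A countable group $\Gamma$ is amenable if and only if $\Hom(\Gamma\times\BZ,G)$ is connected. If $\Gamma$ is a right-angled Artin group, then $\Hom(\Gamma,G)$ is contractible when the defining graph is a disjoint union of complete graphs, and is disconnected otherwise.
\end{cor}

Theorem \ref{main} is proved in section \ref{sec-amenable}. Section \ref{sec-full} extends its first assertion to homomorphisms into full groups. Sections \ref{sec-product} and \ref{sec-hyp} treat the two cases of Theorem \ref{rigid}. Section \ref{sec-examples} contains the proof of Corollary \ref{cor} and some examples.

\medskip

\noindent{\bf Remark:} Sets and maps are measurable and are taken modulo null sets. We write $a^T=T^{-1}aT$. A space is \emph{locally contractible} if every neighborhood $N$ of a point contains a smaller neighborhood whose inclusion into $N$ is null-homotopic. Uniform convergence of actions refers to the conjugation invariant metric $\sum_i2^{-i}d(a(g_i),b(g_i))$, where $(g_i)$ enumerates $\Gamma$.

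\section{The amenable case}\label{sec-amenable}

In this section we prove Theorem \ref{main}. For the moment $\Gamma$ is any countable group. An action is \emph{hyperfinite} if its orbit relation is an increasing union of measurable equivalence relations with finite classes. Let $\CH\subset\Hom(\Gamma,G)$ be the space of hyperfinite actions. By the theorem of Ornstein and Weiss \cite{OW,CFW}, $\CH=\Hom(\Gamma,G)$ if $\Gamma$ is amenable.

\medskip

A \emph{partial isomorphism} is a measure preserving bijection between two measurable sets. The distance between two sets is the measure of their symmetric difference. The distance between two partial isomorphisms is the measure of the set where only one of them is defined, or where both are defined and differ. Continuity of families will always refer to these metrics. We will use two elementary principles.
\begin{itemize}
\item[(C1)] Finite Boolean operations, images, restrictions, compositions and inverses preserve continuity. If $\phi_1,\dots,\phi_k$ are continuous families of partial isomorphisms and $Q\subset X^k$ is a fixed Borel set, then $\{x:(\phi_1x,\dots,\phi_kx)\in Q\}$ is a continuous family of sets.
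\item[(C2)] Let $B_1,B_2,\dots$ be continuous families of pairwise disjoint sets, and suppose that the measure of their union is continuous. Then a set, or a partial isomorphism, assembled from continuous pieces on the $B_i$ is continuous.
\end{itemize}
To see (C2), note that $\sum_{i>n}\mu(B_i)$ is a continuous function of the parameter. For large $n$ it is small at a given parameter, and hence near it.

The two constructions in the next lemma are those of Dye \cite{Dye} and Keane \cite{Keane}; compare also \cite{Danilenko}.

\begin{lem}\label{tools}
\begin{enumerate}
\item Let $R$ be an ergodic measure preserving equivalence relation on $X$ with countable classes. For sets $A,B$ of equal measure there is a partial isomorphism $m(A,B):A\to B$ whose graph lies in $R$ and which depends continuously on $(A,B)$.
\item For $U\in G$ and $B\subset X$, let $U_B\in G$ be the first return map of $U$ on $B$, extended by the identity. Then $U_B$ depends continuously on $(U,B)$.
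\end{enumerate}
\end{lem}

\begin{proof}
Write $R$ as the union of the graphs of $r_1,r_2,\ldots\in G$. Define inductively
$$A_i=\Big(A\setminus\bigcup_{j<i}A_j\Big)\cap r_i^{-1}\Big(B\setminus\bigcup_{j<i}r_jA_j\Big),$$
and put $m(A,B)=r_i$ on $A_i$. The unmatched parts of $A$ and $B$ have equal measure, and no $R$-class meets both. By ergodicity they are null. Continuity follows from (C1) and (C2). For the second assertion, apply (C2) to the partition of $B$ by first return time.
\end{proof}

In particular, $(U,s)\mapsto U_{[0,s)}$ is a contraction of $G$ which fixes the identity.

\begin{defi}
A \emph{subgraph} $E$ of an action $a$ consists of sets $E^g$, $g\in\Gamma$, all but finitely many empty, such that $a(g)E^g=E^{g^{-1}}$. It has an edge labeled $g$ from $x$ to $a(g)x$ for each $x\in E^g$. We call $E$ \emph{finite} if almost all of its connected components are finite. An \emph{isomorphism} from $E$ to a subgraph $E'$ of an action $a'$ is an isomorphism $T$ of the underlying measure spaces such that $TE^g=(E')^g$, and $Ta(g)=a'(g)T$ on $E^g$, for all $g$.
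\end{defi}

It is classical that a hyperfinite action can be tiled by removing F\o lner sets greedily \cite{CFW}. We need to do this by a single rule for all actions.

\begin{lem}\label{tiling}
Let $F\subset\Gamma$ be finite and symmetric and let $\eps>0$. There is a finite subgraph $E(a)$ of $a$, depending continuously on $a\in\CH$, such that $\sum_{g\in F}\mu(X\setminus E^g(a))\le2\eps$.
\end{lem}

\begin{proof}
Consider the pairs consisting of a finite subset of $\Gamma$ containing $1$ and an interval with rational endpoints. List them as $(\Phi_i,I_i)$, $i\ge1$, so that each pair occurs infinitely often. Given $a$, we define sets $X=Y_0\supset Y_1\supset\cdots$. At step $i$, a point $x$ is \emph{selected}, with \emph{tile} $t=a(\Phi_i)x$, if
\begin{itemize}
\item $I_i\cap a(\Phi_i^{-1}\Phi_i)x=\{x\}$,
\item $t\subset Y_{i-1}$, and
\item at most $\eps|t|$ pairs $(y,g)\in t\times F$ satisfy $a(g)y\in Y_{i-1}\setminus t$.
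\end{itemize}
We call the pairs in the last condition the \emph{boundary pairs} of $t$. By the first condition, the tiles of distinct selected points are disjoint. We obtain $Y_i$ by removing all of them from $Y_{i-1}$. By (C1) and induction, the set of selected points and the set $Y_i$ depend continuously on $a$.

We claim that $Y=\bigcap_iY_i$ is null. Suppose that it is not, and let $R_n$ be finite equivalence relations increasing to the orbit relation. The set of $(y,g)\in Y\times F$ such that $a(g)y$ lies in $Y$ but not in the $R_n$-class of $y$ has measure tending to $0$. Once this measure is below $\eps\mu(Y)$, some class $t$ of $R_n|_Y$ has at most $\eps|t|$ pairs $(y,g)\in t\times F$ with $a(g)y\in Y\setminus t$. Write $t=a(\Phi)x$ with $1\in\Phi$, and choose an interval $I$ with rational endpoints which meets $a(\Phi^{-1}\Phi)x$ exactly in $x$. For all large $i$, the sets $Y_{i-1}$ and $Y$ agree on the finite set $a(F\Phi)x$. Choose such an $i$ with $(\Phi_i,I_i)=(\Phi,I)$. Then $x$ is selected at step $i$, contradicting $x\in Y$.

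The tiles therefore partition $X$. For $g\in F$, let $E^g(a)$ be the set of $y$ such that $y$ and $a(g)y$ lie in the same tile, and let the other $E^g(a)$ be empty. This is a finite subgraph. It is continuous by (C2), applied to the sets $Y_{i-1}\setminus Y_i$. The set of all boundary pairs has measure at most $\eps$ in $X\times F$. If $y\notin E^g(a)$, then $(y,g)$ or $(a(g)y,g^{-1})$ is a boundary pair, according to which tile was removed first. The estimate follows.
\end{proof}

Let $F_1\subset F_2\subset\cdots$ be finite symmetric sets exhausting $\Gamma$, and let $E'_m(a)$ be the subgraph given by Lemma \ref{tiling} for $F_m$ and $\eps=2^{-m-2}$. Put
$$E_n^g=\bigcap_{m\ge n}(E'_m)^g\quad\text{for }g\in F_n,$$
and $E_n^g=\emptyset$ for the other $g$. The finite intersections converge uniformly in $a$. We thus obtain continuous families of finite subgraphs with
\begin{equation}\label{nested}
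E_1\subset E_2\subset\cdots,\qquad \mu(X\setminus E_n^g)\le2^{-n}\quad\text{for }g\in F_n.
\end{equation}

We now cut $X$ into towers. Number the vertices of a component of $E_n$ as $1,\dots,k$ in increasing order, using the order of $X=[0,1]$. For each edge, record its label and the least $m$ such that it belongs to $E_m$. The resulting finite labeled graph is the \emph{type} of the component. There are countably many types. Let $B_\tau$ be the set of first vertices of the components of type $\tau$. For each vertex $i$ of $\tau$, fix a path in $\tau$ from $1$ to $i$, trivial if $i=1$, and let $g_{\tau,i}$ be the product of its labels. The $i$-th vertex of the component of $x\in B_\tau$ is then $a(g_{\tau,i})x$. Hence the \emph{levels}
$$a(g_{\tau,i})B_\tau$$
partition $X$, and each $E_m^g$ with $m\le n$ is a union of levels. Membership of $x$ in $B_\tau$ is a finite list of conditions on the points $a(g_{\tau,i})x$ and their $F_n$-translates. By (C1), the levels depend continuously on $a$.

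\begin{prop}\label{absorb}
Let $\mathcal Q$ be the space of pairs $(a,b)\in\CH\times\Hom(\Gamma,G)$ such that $b=\BONE$ or $a$ is free. There is a continuous family of isomorphisms
$$T_t(a,b):X\to X\times X,\qquad (a,b)\in\mathcal Q,\quad t\in[1,\infty),$$
such that $(a\times b)^{T_t(a,b)}\to a$ as $t\to\infty$, uniformly on $\mathcal Q$.
\end{prop}

\begin{proof}
We first define $T_n$ for an integer $n$, using the towers of $E_n$. Fix an identification of $X\times X$ with $X$ and any relation $R$ as in Lemma \ref{tools}. That lemma gives partial isomorphisms $m_\tau:B_\tau\to B_\tau\times X$ which are continuous in $a$. Put
$$T_n\big(a(g_{\tau,i})x\big)=(a\times b)(g_{\tau,i})\,m_\tau(x)\qquad\text{for }x\in B_\tau.$$
This maps each level $L$ onto $L\times X$, so it is an isomorphism. It is continuous in $(a,b)$ by (C2).

Suppose that $\tau$ has an edge labeled $g$ from $i$ to $j$. Then the element $g_{\tau,j}^{-1}gg_{\tau,i}$ fixes the points of $B_\tau$ under $a$. By the definition of $\mathcal Q$, it also fixes the points of $B_\tau\times X$ under $a\times b$. It follows that, for all $m\le n$, the map $T_n$ is an isomorphism from $E_m$ to the subgraph $E_m\times X$ of $a\times b$.

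Consequently $U=T_n^{-1}T_{n+1}$ is an automorphism of $E_n$. For $s\in[0,1]$, let $C_s$ be the union of the components of $E_n$ whose first vertex lies in $[0,s)$. By (C2) it is continuous in $(a,s)$. Since $U$ permutes the components of $E_n$, its first return time to $C_s$ is constant on each of them. Hence $U_{C_s}$ is again an automorphism of $E_n$. Define
$$T_{n+s}=T_nU_{C_s}.$$
This agrees with the previous definition for $s=0,1$, and it is continuous by Lemma \ref{tools}. For $t\in[n,n+1]$, the map $T_t$ is an isomorphism from $E_n$ to $E_n\times X$. Thus $(a\times b)^{T_t}(g)$ and $a(g)$ agree on $E_n^g$, and \eqref{nested} gives the uniform convergence.
\end{proof}

We can now contract $\CH$. Fix $a_0\in\CH$ and $n\ge1$, and write $T_t(a)=T_t(a,\BONE)$. We move $a\in\CH$ in three stages.
\begin{enumerate}
\item Follow $(a\times\BONE)^{T_t(a)}$ as $t$ decreases from $\infty$ to $n$. The value at $t=\infty$ is $a$.
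\item Let $c_s$ be the action which equals $a_0\times\BONE$ on $X\times[0,s)$ and $a\times\BONE$ on the complement. Follow $c_s^{T_n(a)}$ as $s$ increases from $0$ to $1$.
\item Put $U=T_n(a_0)^{-1}T_n(a)$. Follow $(a_0\times\BONE)^{T_n(a_0)U_{[0,s)}}$ as $s$ decreases from $1$ to $0$.
\end{enumerate}
All of these actions are hyperfinite. The homotopy is continuous by Proposition \ref{absorb} and Lemma \ref{tools}, and its endpoint does not depend on $a$. So it is a contraction of $\CH$.

Let $N$ be an open neighborhood of $a_0$. The track of $a_0$ is constant during the last two stages, and it lies in $N$ if $n$ is large. By compactness of the time interval, the tracks of all actions close enough to $a_0$ lie in $N$ too. We have proved:

\begin{thm}\label{hyperfinite}
For every countable group $\Gamma$, the space $\CH$ of hyperfinite actions is contractible and locally contractible.\qed
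\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Theorem \ref{hyperfinite}. Let $P$ be a conjugation invariant set of free actions and let $a_0\in P$. Denote by $\iota$ the flip of $X\times X$, and for $a\in P$ put
$$V_t(a)=T_t(a_0,a)^{-1}\circ\iota\circ T_t(a,a_0)\in G.$$
Apply Proposition \ref{absorb} to the pairs $(a_0,a)$ and $(a,a_0)$. Since the metric is invariant under conjugation, $a_0^{V_t(a)}\to a$ uniformly on $P$. Move $a$ along $a_0^{V_t(a)}$ as $t$ decreases from $\infty$ to $n$. Then put $U=V_n(a_0)^{-1}V_n(a)$ and follow $a_0^{V_n(a_0)U_{[0,s)}}$ as $s$ decreases from $1$ to $0$. After its initial instant this homotopy runs through conjugates of $a_0$, so it is a contraction of $P$. As before, the track of $a_0$ stays in any prescribed neighborhood when $n$ is large. This gives local contractibility.
\end{proof}

\section{The case of full groups}\label{sec-full}

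In this section we replace $G$ by a full group. Let $R$ be an ergodic measure preserving equivalence relation on $X$ with countable classes. Its \emph{full group} $[R]$ is the closed subgroup of elements of $G$ whose graph lies in $R$. It is known that $[R]$ is contractible \cite{Danilenko}. Let $\Gamma$ be any countable group and put $\CH_R=\CH\cap\Hom(\Gamma,[R])$.

\begin{prop}\label{retract}
The space $\CH_R$ is a retract of $\CH$.
\end{prop}

\begin{proof}
Given a partial isomorphism $\psi$, define another one, $\psi^R$, with the same domain and range. It agrees with $\psi$ on $\{x:(x,\psi x)\in R\}$, and it matches the rest of the domain with the rest of the range as in Lemma \ref{tools}. Its graph lies in $R$, and it depends continuously on $\psi$.

We construct continuous maps $U_n:\CH\to G$, starting from $U_0=\id$, with the following properties.
\begin{enumerate}
\item $U_n$ maps each component of $E_n$ into an $R$-class.
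\item $U_{n-1}^{-1}U_n$ is an automorphism of $E_m$ for every $m<n$.
\item $U_n(a)=\id$ if $a\in\CH_R$.
\end{enumerate}
Here $E_0$ is the subgraph without edges. Suppose that $U=U_{n-1}$ has been constructed. Let $\tau$ be a type of $E_n$, and write $\phi_j$ for the restriction of $a(g_{\tau,j})$ to $B_\tau$. The edges of $\tau$ which belong to $E_{n-1}$ divide its vertices into components. For such a component $c$, with least vertex $i$, put
$$\psi=U\phi_iU^{-1},\qquad w_c=\phi_i^{-1}U^{-1}\psi^RU:B_\tau\to B_\tau.$$
Define $V\in G$ by $V\phi_jx=\phi_jw_cx$ for $j\in c$ and $x\in B_\tau$, and let $U_n=UV$. This is continuous by (C2). The map $V$ preserves each level and commutes with the edges of $E_{n-1}$, which gives (2). Property (3) is clear. For $j\in c$ and $x\in B_\tau$, the inductive hypothesis gives
$$U_n\phi_jx=U\phi_jw_cx\ \sim_R\ U\phi_iw_cx=\psi^RUx\ \sim_R\ Ux,$$
which proves (1).

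By (2), the maps $U_ma(g)U_m^{-1}$ with $m\ge n$ all agree on $U_nE_n^g$. By \eqref{nested} and the completeness of $G$, the actions $U_naU_n^{-1}$ converge uniformly on $\CH$ to an action $r(a)$. The $U_nE_n$ form an increasing sequence of finite subgraphs of $r(a)$ which exhausts its edges. Thus $r(a)$ is hyperfinite, and by (1) it takes values in $[R]$. By (3), $r$ is a retraction.
\end{proof}

Contractibility and local contractibility pass to retracts. From Theorem \ref{hyperfinite} we obtain:

\begin{thm}\label{full}
The space $\CH_R$ is contractible and locally contractible. In particular, so is $\Hom(\Gamma,[R])$ if $\Gamma$ is amenable, or if $R$ is hyperfinite.\qed
\end{thm}

\section{The case of commuting subgroups}\label{sec-product}

In this section we reduce Theorem \ref{rigid} to a rigidity statement, and we prove that statement in case (a).

\medskip

Let $S\subset\Gamma\setminus\{1\}$ be a finite symmetric generating set, and put $d_S(a,b)=\max_{s\in S}d(a(s),b(s))$.

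\begin{defi}
An action $a$ is \emph{locally rigid} if there are $c,\eps_0>0$ such that every action $b$ with $d_S(a,b)<\eps_0$ has the form $TaT^{-1}$, where $T\in G$ and $d(T,\id)\le c\,d_S(a,b)$.
\end{defi}

This property does not depend on the choice of $S$.

\begin{lem}\label{covering}
If $a$ is ergodic and locally rigid, then the conclusion of Theorem \ref{rigid} holds for $a$.
\end{lem}

\begin{proof}
Since $d_S$ is invariant under conjugation, the conjugacy class of $a$ equals its own $\eps_0$-neighborhood. So it is open and closed. The continuous map $T\mapsto TaT^{-1}$ is open by local rigidity. It therefore identifies the class with $G/C(a)$, where $C(a)$ is the centralizer. The fixed set of an element $T\in C(a)$ is $a$-invariant, so $d(T,\id)$ is $0$ or $1$. Hence $C(a)$ is discrete, and $G\to G/C(a)$ is a regular covering with group $C(a)$. Its total space is contractible.
\end{proof}

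Given two actions $a$ and $b$, let $\CR$ be the equivalence relation generated by their orbits. Let $\Sigma$ be the set of all measurable maps $\theta:X\to X$ with graph in $\CR$. The formula for $d$ makes $\Sigma$ a complete metric space.

\begin{lem}\label{bijective}
Suppose that $a$ is ergodic, that $\theta\in\Sigma$ satisfies $\theta a(g)=b(g)\theta$ for all $g$, and that $d(\theta,\id)<1/2$. Then $\theta\in G$.
\end{lem}

\begin{proof}
The cardinality of $\theta^{-1}(\theta x)$ is an $a$-invariant function of $x$, so it is a constant $n$. The map $\theta$ is a countable union of partial isomorphisms. Therefore
$$1=\int|\theta^{-1}(y)|\,d\mu(y)=n\,\mu(\theta X).$$
As $\theta X$ contains the fixed set of $\theta$, its measure exceeds $1/2$. Hence $n=1$ and $\theta$ is a measure preserving bijection.
\end{proof}

The first half of the next proof is the argument of Gaboriau and Tucker-Drob \cite{GT}, a form of Popa's spectral gap rigidity \cite{Popa}. The second half is the averaging argument of Hjorth \cite{Hjorth}.

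\begin{prop}\label{product}
In case {\rm(a)} of Theorem \ref{rigid}, the Bernoulli action $a$ is locally rigid.
\end{prop}

\begin{proof}
Let $H$ and $K$ be the commuting subgroups, with $H$ non-amenable and $K$ infinite. Take $S$ to be the union of generating sets $S_H$ and $S_K$. Let $b$ be an action for which $\eps=d_S(a,b)$ is small. Put
$$B_g=\{x:a(g)x=b(g)x\},\qquad \ell(g)=1-\mu(B_g).$$
The function $\ell$ is subadditive. If $g$ and $k$ commute and $x\in B_k\cap B_g\cap a(k)^{-1}B_g$, then
$$b(k)a(g)x=b(g)b(k)x=b(g)a(k)x=a(k)a(g)x,$$
so $a(g)x\in B_k$. Hence, for any two commuting elements,
\begin{equation}\label{almostinv}
\mu(B_k\setminus a(g)^{-1}B_k)\le2\ell(g).
\end{equation}

The restriction of $a$ to $H$ is a Bernoulli action of a non-amenable group, so it has a spectral gap. In particular there is $c$ such that, for all $B\subset X$,
$$\mu(B)(1-\mu(B))\le c\max_{s\in S_H}\mu(B\setminus a(s)^{-1}B).$$
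By \eqref{almostinv}, $\ell(k)(1-\ell(k))\le2c\eps$ for $k\in K$. Thus $\ell(k)$ is at most $4c\eps$ or at least $1-4c\eps$. Multiplication by a generator changes $\ell$ by at most $\eps$. If $\eps$ is small, induction on word length gives $\ell\le4c\eps$ on $K$.

Now let $h\in H$ and let $k$ tend to infinity in $K$. Since $a$ is mixing, \eqref{almostinv} gives
$$\ell(h)(1-\ell(h))=\lim_k\mu(B_h\setminus a(k)^{-1}B_h)\le8c\eps.$$
The same induction gives $\ell\le16c\eps$ on $H$. Therefore $\ell\le\eta:=20c\eps$ on all of $\Gamma$.

The group $\Gamma$ acts unitarily on $L^2(\CR)$ through $(x,y)\mapsto(a(g)x,b(g)y)$. Let $\xi$ be the indicator function of the diagonal, so that $\|g\xi-\xi\|^2=2\ell(g)$. Let $f$ be the element of least norm in the closed convex hull of the orbit of $\xi$. It is invariant and non-negative, and it satisfies $\sum_yf(x,y)\le1$ and $\|f-\xi\|^2\le2\eta$. Hence $f(x,x)>1/2$ outside a set of measure at most $8\eta$. For each $x$ there is at most one $y$ with $f(x,y)>1/2$. The set of $x$ for which there is one is $a$-invariant and not null, so it is conull. The map $\theta:x\mapsto y$ intertwines $a$ and $b$, and $d(\theta,\id)\le8\eta$. We conclude by Lemma \ref{bijective}.
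\end{proof}

\section{The hyperbolic case}\label{sec-hyp}

In this section $\Gamma$ is as in case (b) of Theorem \ref{rigid}, and we prove that its Bernoulli action $a$ is locally rigid.

\medskip

We work in the Cayley graph with edges $\{g,gs\}$, $s\in S$. Write $\dist$ for its metric, $|y|=\dist(1,y)$, and $(y|z)_w$ for the Gromov product. Fix $\delta$ with the following two properties.
\begin{itemize}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all $w,x,y,z$.
\item[(H2)] Geodesics from $w$ to $y$ and to $z$ are within $\delta$ of each other at every time $t\le(y|z)_w$.
\end{itemize}
We also use the visual metrics on $\overline\Gamma=\Gamma\cup\partial\Gamma$; see \cite[\S5]{Vaisala}. There is $\alpha>0$, and for each $w\in\Gamma$ a metric $d_w$ inducing the topology of $\overline\Gamma$, such that
\begin{equation}\label{visual}
\tfrac12e^{-\alpha(y|z)_w}\le d_w(y,z)\le e^{-\alpha(y|z)_w}\qquad\text{for }y\ne z.
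\end{equation}

Let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. Since $\Gamma$ is non-amenable, there is $\kappa_0>0$ with $e(\Phi,\Gamma\setminus\Phi)\ge\kappa_0|\Phi|$ for all finite $\Phi$. Recall that on any graph of bounded degree, an isoperimetric inequality of this form implies
\begin{equation}\label{poincare}
\sum_y|f(y)|^p\le C_p\sum_{\text{edges }\{y,y'\}}|f(y)-f(y')|^p
\end{equation}
for $p\ge1$ and finitely supported $f$. The constant depends only on $p$, the degree bound and the isoperimetric constant. To prove it, apply the isoperimetric inequality to the level sets of $|f|^p$ and use H\"older's inequality.

\begin{defi}
A partition $\CP$ of $\Gamma$ is \emph{tight} if
$$e(\Phi,A)\le\tfrac34\,e(\Phi,\Gamma\setminus\Phi)$$
for every class $A$ and every finite $\Phi\subset\Gamma\setminus A$. Its \emph{wall} $W(\CP)$ is the set of vertices which have a neighbor in another class.
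\end{defi}

Viewed as equivalence relations, the tight partitions form a closed $\Gamma$-invariant subset of $\{0,1\}^{\Gamma\times\Gamma}$, and $W(\CP)$ depends continuously on $\CP$.

The next lemma is the only place where the connectedness hypothesis on $\partial\Gamma$ is used. Its proof relies on the $p$-summability of visual gradients, as in \cite{BP}.

\begin{lem}\label{three}
If the wall of a tight partition is not empty, then it has at least three limit points in $\partial\Gamma$.
\end{lem}

\begin{proof}
Suppose that the limit set $\Lambda$ of the wall has at most two points. Each $\xi\in\partial\Gamma\setminus\Lambda$ has a neighborhood $N$ in $\overline\Gamma$ such that geodesics between points of $N\cap\Gamma$ miss the wall. Then $N\cap\Gamma$ lies in a single class. This class is a locally constant function of $\xi$. As $\partial\Gamma\setminus\Lambda$ is connected, it is a fixed class $A$. The set $Y=\Gamma\setminus A$ is not empty, and its limit points lie in $\Lambda$. By tightness,
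$$e(\Phi,Y\setminus\Phi)\ge\tfrac14\kappa_0|\Phi|\qquad\text{for all finite }\Phi\subset Y.$$
Thus $Y$ is infinite, and \eqref{poincare} holds on the graph induced on $Y$.

By \eqref{visual}, an edge $\{y,y'\}$ satisfies $d_w(y,y')\le e^{-\alpha(\dist(w,y)-1)}$. Since $\Gamma$ grows at most exponentially, we can fix $p$ such that the sum of $d_w(y,y')^p$ over all edges is bounded independently of $w$.

For $\xi\in\Lambda$, let $w_n=w_n(\xi)$ be the $n$-th vertex of a geodesic ray from $1$ to $\xi$. The products $(1|\xi)_{w_n}$ are bounded, so $d_{w_n}(1,\xi)\ge3c$ for some $c>0$. For fixed $y\in\Gamma$ we have $d_{w_n}(1,y)\to0$, and hence $d_{w_n}(y,\xi)\ge2c$ for large $n$. Choose a Lipschitz function $\chi:[0,\infty)\to[0,1]$ which is $0$ on $[0,c]$ and $1$ on $[2c,\infty)$, and put
$$f_n(y)=\prod_{\xi\in\Lambda}\chi\big(d_{w_n(\xi)}(y,\xi)\big),\qquad y\in Y.$$
Each $f_n$ vanishes near $\Lambda$, so it has finite support in $Y$. By the choice of $p$, the right side of \eqref{poincare} is bounded along this sequence. But $f_n\to1$ pointwise on the infinite set $Y$, so the left side is unbounded. This is a contradiction.
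\end{proof}

By contrast, a finite subset of $\Gamma$, seen from most of its points, extends far in at most two directions. This principle is due to Benjamini and Schramm \cite{BS} and, for hyperbolic graphs, to Hutchcroft \cite{Hutchcroft}. We prove the form of it that we need. Call $x\in\Gamma$ a \emph{$C$-center} of a set $\Psi$ if there are $y_1,y_2,y_3\in\Psi$ with $(y_i|y_j)_x\le C$ for $i\ne j$.

\begin{lem}\label{centers}
For every $C$ there is $M$ such that each finite set $\Psi\subset\Gamma$ has at most $M|\Psi|$ $C$-centers.
\end{lem}

\begin{proof}
In this proof, bounds depend only on $C$ and the Cayley graph. Fix a spanning tree in which the path $\gamma_y$ from $1$ to $y$ is a geodesic for every $y$.

Let $x$ be a $C$-center. By (H1), two of the three points, say $y$ and $y'$, satisfy $(1|y)_x,(1|y')_x\le C+\delta$. Put $t=\lfloor(y|y')_1\rfloor$. We have
$$(x|y)_1=|x|-(1|y)_x,\qquad (y|y')_1=|x|-(1|y)_x-(1|y')_x+(y|y')_x.$$
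With (H2), these identities show that $x$ is at bounded distance from $\gamma_y(t)$. It therefore suffices to count the points $\gamma_y(t)$ which arise from pairs $y,y'\in\Psi$.

Fix an integer $l>\delta+1$. If $t+l>\min\{|y|,|y'|\}$, then $\gamma_y(t)$ is within $l+\delta$ of $\Psi$. The number of such points is at most a bounded multiple of $|\Psi|$. In the remaining case put $v=\gamma_y(t+l)$ and $v'=\gamma_{y'}(t+l)$. Then
$$\dist(v,v')\ge2(t+l)-2(y|y')_1\ge2l-1>\delta,$$
while $\gamma_y$ and $\gamma_{y'}$ are within $2l+\delta$ of each other at all times up to $t+l$.

Order $\Psi$. For $z\in\Psi$, let $P_z$ be the set of vertices of $\gamma_z$ which lie on no earlier path. The $P_z$ are disjoint terminal segments, possibly empty, and they cover all the paths. Let $v\in P_z$ and $v'\in P_{z'}$. Up to time $t+l$, the paths $\gamma_z$ and $\gamma_{z'}$ agree with $\gamma_y$ and $\gamma_{y'}$. Hence
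$$t-\delta/2\le(v|v')_1\le(z|z')_1<t+l,$$
where the last inequality comes from (H2). So the pair $(z,z')$ determines $\gamma_y(t)=\gamma_z(t)$ up to boundedly many choices.

It remains to count these pairs. One of the two segments, say $P_z$, starts no earlier than the other, at a time $r\le t+l$. Then $\gamma_{z'}(r)$ belongs to $P_{z'}$ and lies within $2l+\delta$ of the first vertex of $P_z$. Since the segments are disjoint, $z$ determines $z'$ up to boundedly many choices.
\end{proof}

Let $F\subset\Gamma$ be finite and symmetric and let $\kappa>0$. We say that $W\subset\Gamma$ is \emph{$(F,\kappa)$-expanding} if every finite $\Phi\subset W$ contains at least $\kappa|\Phi|$ points $g$ with $gF\cap W\not\subset\Phi$.

\begin{prop}\label{expanding}
There are $F$ and $\kappa$ such that the wall of every tight partition is $(F,\kappa)$-expanding.
\end{prop}

\begin{proof}
Suppose not. For each $n$ there are then a tight partition $\CP_n$ and a non-empty finite set $\Phi_n\subset W(\CP_n)$ with the following property: for all but $|\Phi_n|/n$ points $g\in\Phi_n$, the sets $\Phi_n$ and $W(\CP_n)$ agree on the ball of radius $n$ about $g$. Choose $g_n\in\Phi_n$ uniformly at random. Along a subsequence, $g_n^{-1}\CP_n$ converges in law to a random tight partition. Its wall $W$ contains $1$, and $g_n^{-1}\Phi_n$ converges in law to $W$.

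By Lemma \ref{three}, $W$ has three distinct limit points. So there is $C$ such that, with probability greater than $1/2$, the set $W$ contains disjoint infinite sets $Y_1,Y_2,Y_3$ with $(y_i|y_j)_1\le C$ whenever $y_i\in Y_i$, $y_j\in Y_j$ and $i\ne j$.

Fix an integer $N$. Containing three such sets with $N$ elements each is an open condition on a subset of $\Gamma$. For some large $n$ it is therefore satisfied by $g^{-1}\Phi_n$ for at least half of the points $g\in\Phi_n$. Form a random set $\Psi$ by keeping each point of $\Phi_n$ independently with probability $1/N$. Each of these points $g$ is a $C$-center of $\Psi$ with probability at least $(1-e^{-1})^3>1/4$. Taking expectations in Lemma \ref{centers}, we get
$$|\Phi_n|/8\le M|\Phi_n|/N.$$
This is false for $N>8M$.
\end{proof}

We turn to the Bernoulli action. For $D\subset X$ write $gD=a(g)D$, and put
$$W_D(x)=\{g\in\Gamma:x\in gD\}.$$
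The following proposition is not new. It follows from the theorem of Fr\k{a}czyk \cite{Fraczyk} that sparse factor of iid subsets of an exact group are approximately hyperfinite; see also \cite{CMP}. We include a short proof, which like Fr\k{a}czyk's distributes the entropy of $D$ among the coordinates.

\begin{prop}\label{sparse}
Given $F$ and $\kappa$, there is $\eps_1>0$ with the following property. If $W_D(x)$ is $(F,\kappa)$-expanding for almost every $x$, then $\mu(D)=0$ or $\mu(D)\ge\eps_1$.
\end{prop}

\begin{proof}
Realize the Bernoulli action on $X=\{0,1\}^J$, where $J=\Gamma\times\BN$ and the bits are fair and independent. Let $\omega=(\omega_j)_{j\in J}$ be further independent variables, uniform in $[0,1]$. An integral over a subset of $X$ will also include the expectation over $\omega$.

Call $A\subset X$ a \emph{cylinder} if it depends only on a finite set $J_0$ of coordinates. For $x\in A$ and $j\in J$ put
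$$u^A_j(x,\omega)=\mu\big(y_j=1\ \big|\ y\in A,\ y_i=x_i\text{ for all }i\in J_0\text{ with }\omega_i<\omega_j\big)-\tfrac12.$$
For $x\notin A$ put $u^A_j=0$. This does not depend on the choice of $J_0$, and it vanishes for $j\notin J_0$. Thus $u^A$ is a bounded function with values in $\ell^2(J)$. It satisfies $u^{gA}_{gj}(gx,g\omega)=u^A_j(x,\omega)$.

Let $\kl(p\|q)$ be the relative entropy of two coins with parameters $p$ and $q$. For cylinders $A'\subset A$, the relative entropy of $\mu(\cdot|A')$ with respect to $\mu(\cdot|A)$ is $\log(\mu(A)/\mu(A'))$. Reveal the coordinates in the order given by $\omega$. The chain rule yields
$$\mu(A')\log\frac{\mu(A)}{\mu(A')}=\int_{A'}\sum_j\kl\big(\tfrac12+u_j^{A'}\,\big\|\,\tfrac12+u_j^A\big).$$
We have $\kl(p\|q)\ge2(p-q)^2$, $\kl(p\|\frac12)\le4(p-\frac12)^2$ and $u^X=0$. Hence
\begin{gather}
\int_{A'}\|u^{A'}-u^A\|^2\le\tfrac12\mu(A')\log\frac{\mu(A)}{\mu(A')},\label{ent1}\\
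\tfrac14\mu(A)\log\frac1{\mu(A)}\le\int_A\|u^A\|^2\le\tfrac12\mu(A)\log\frac1{\mu(A)}.\label{ent2}
\end{gather}
We draw two consequences. First,
\begin{equation}\label{ent3}
\int_{A'}\|u^A\|^2\le2\mu(A')\log\frac1{\mu(A')}.
\end{equation}
By approximation, this holds for every measurable subset $A'$ of the cylinder $A$. Second, apply \eqref{ent1} to $A\cap sA$ as a subset of $A$ and of $sA$. Since $t\log(1/t)\le1/e$, we get
\begin{equation}\label{ent4}
\int_{A\cap sA}\|u^A-u^{sA}\|^2\le\mu(A)\qquad\text{for all }s\in\Gamma.
\end{equation}

By hypothesis, \eqref{poincare} holds with $p=2$ on the graph with vertex set $W_D(x)$ and edges $\{g,gs\}$, $s\in F$. Its constant $C_2$ depends only on $F$ and $\kappa$. Apply it to the finitely supported function $g\mapsto u_j^{gA}(x,\omega)$, sum over $j\in\{1\}\times\BN$, and integrate. After translating the term indexed by $g$ by $g^{-1}$, we obtain
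$$\int_D\|u^A\|^2\le C_2\sum_{s\in F}\int_{D\cap sD}\|u^A-u^{sA}\|^2.$$

Suppose that $\mu(D)>0$, and let the cylinder $A$ tend to $D$ in measure. By \eqref{ent3}, the integral of $\|u^A\|^2$ over $A\setminus D$ tends to $0$. So does the contribution of $(D\cap sD)\setminus(A\cap sA)$ to the right side. Now \eqref{ent2} and \eqref{ent4} give
$$\tfrac14\mu(D)\log\frac1{\mu(D)}\le C_2|F|\,\mu(D).$$
We may therefore take $\eps_1=e^{-4C_2|F|}$.
\end{proof}

It remains to produce tight partitions from an action $b$ close to $a$. We use Ekeland's variational principle \cite{Ekeland} in the following form. Let $\CE\ge0$ be a continuous function on a complete metric space, let $\theta_0$ be a point and let $\lambda>0$. Then there is a point $\theta$ such that
\begin{equation}\label{ekeland}
\CE(\theta)+\lambda d(\theta,\theta_0)\le\CE(\theta_0),\qquad \CE(\theta)-\CE(\theta')\le\lambda d(\theta,\theta')\ \text{ for all }\theta'.
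\end{equation}

\begin{thm}\label{hyperbolic}
In case {\rm(b)} of Theorem \ref{rigid}, the Bernoulli action $a$ is locally rigid.
\end{thm}

\begin{proof}
Let $b$ be an action, put $\eps=d_S(a,b)$, and let $\Sigma$ be as in section \ref{sec-product}. A map $\theta\in\Sigma$ and a point $x$ define a coloring of $\Gamma$ by points of $X$:
$$\sigma_x(g)=b(g)\,\theta\big(a(g)^{-1}x\big).$$
Let $\CP_x$ be the partition into color classes. Then $\CP_{a(g)x}=g\CP_x$. Define
$$\CE(\theta)=\tfrac12\int\big|\{s\in S:\sigma_x(s)\ne\sigma_x(1)\}\big|\,d\mu(x).$$
This function is Lipschitz on $\Sigma$. It vanishes exactly when $\theta$ intertwines $a$ and $b$, and $\CE(\id)\le|S|\eps/2$. Choose $\theta$ satisfying \eqref{ekeland} with $\theta_0=\id$ and $\lambda=\kappa_0/2$.

We claim that $\CP_x$ is tight for almost every $x$. Otherwise there are a finite set $\Phi$, an element $g_0$ and a set $B$ of positive measure such that, for $x\in B$, the class $A_x$ of $g_0$ misses $\Phi$ and
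$$e(\Phi,A_x)>\tfrac34\,e(\Phi,\Gamma\setminus\Phi).$$
Let $\Phi^+$ be the $2$-neighborhood of $\Phi$. Since $a$ is free, we may shrink $B$ so that the sets $a(g)^{-1}B$, $g\in\Phi^+$, are disjoint. Define $\theta'\in\Sigma$ by
$$\theta'\big(a(g)^{-1}x\big)=b(g)^{-1}\sigma_x(g_0)\qquad\text{for }x\in B,\ g\in\Phi,$$
and by $\theta'=\theta$ elsewhere. Then $d(\theta,\theta')\le|\Phi|\mu(B)$.

For $x\in B$, the effect on $\Phi^+$ is to give all of $\Phi$ the color $\sigma_x(g_0)$. Among the edges meeting $\Phi$, the number whose ends have different colors drops by at least
$$e(\Phi,A_x)-\big(e(\Phi,\Gamma\setminus\Phi)-e(\Phi,A_x)\big)>\tfrac12\,e(\Phi,\Gamma\setminus\Phi)\ge\lambda|\Phi|.$$
The integrand of $\CE$ changes only at the points $a(g)^{-1}x$ with $x\in B$ and $\dist(g,\Phi)\le1$. At such a point it counts the neighbors of $g$ whose color under $\sigma_x$ differs from that of $g$. Summing over $g$ and integrating over $B$, we find
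$$\CE(\theta)-\CE(\theta')>\lambda|\Phi|\mu(B)\ge\lambda d(\theta,\theta').$$
This contradicts \eqref{ekeland} and proves the claim.

Put $D=\{x:1\in W(\CP_x)\}$. Then $W_D(x)=W(\CP_x)$, and this set is $(F,\kappa)$-expanding by Proposition \ref{expanding}. Also $\mu(D)\le2\CE(\theta)\le|S|\eps$. If $|S|\eps<\eps_1$, then $D$ is null by Proposition \ref{sparse}. Thus $\CE(\theta)=0$, and $\theta$ intertwines $a$ and $b$. Finally, \eqref{ekeland} gives $d(\theta,\id)\le|S|\eps/\kappa_0$. For small $\eps$, Lemma \ref{bijective} shows that $\theta\in G$.
\end{proof}

\noindent Together with Proposition \ref{product} and Lemma \ref{covering}, this proves Theorem \ref{rigid}.

\section{Examples and further remarks}\label{sec-examples}

In this section we deduce Corollary \ref{cor} and apply the theorems to some familiar groups.

\medskip

Disconnectedness passes from the groups of Theorem \ref{rigid} to any countable group containing them. Indeed, let $\Delta\subset\Gamma$ be a subgroup satisfying (a) or (b), and consider the restriction map $\Hom(\Gamma,G)\to\Hom(\Delta,G)$. The preimage of the conjugacy class of the Bernoulli action of $\Delta$ is open and closed. It does not contain $\BONE$. It contains the Bernoulli action of $\Gamma$, whose restriction is the Bernoulli action of $\Delta$ with base $[0,1]^{\Delta\backslash\Gamma}\cong[0,1]$.

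\begin{proof}[Proof of Corollary \ref{cor}]
If $\Gamma$ is amenable then so is $\Gamma\times\BZ$, and Theorem \ref{main} applies. Otherwise $\Gamma$ has a finitely generated non-amenable subgroup $H$, and the subgroup $H\times\BZ$ satisfies (a).

Now let $\Gamma$ be a right-angled Artin group. If its graph is a disjoint union of complete graphs, then $\Gamma$ is a free product of free abelian groups. In that case $\Hom(\Gamma,G)$ is a product of spaces $\Hom(\BZ^k,G)$, each of them contractible. Otherwise the graph has an induced path with three vertices, so $\Gamma$ contains $F_2\times\BZ$.
\end{proof}

\noindent{\bf Example 1:} Take $\Gamma=\BZ^k$. By Theorem \ref{main}, the space of commuting $k$-tuples in $G$ is contractible. So are its subspaces of free actions, of free ergodic actions and of mixing actions, as well as the conjugacy class of any one free action. By Theorem \ref{full}, the space of commuting $k$-tuples in an ergodic full group $[R]$ is also contractible.

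\medskip

\noindent{\bf Example 2:} Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold of dimension $n\ge3$. This group has the Haagerup property. Its boundary is the sphere $S^{n-1}$, so it satisfies (b). The centralizer of the Bernoulli action contains a copy of $G$, acting on all coordinates at once. Hence $\Hom(\Gamma,G)$ has a component with uncountable fundamental group. The same holds for $F_2\times\BZ$, which satisfies (a) and also has the Haagerup property.

\medskip

We have not characterized all groups for which $\Hom(\Gamma,G)$ is connected. The results above show that this class contains all free products of amenable groups and does not contain all groups with the Haagerup property.

\end{document}
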